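\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\C{{\mathbb{C}}}
\def\Q{{\mathbb{Q}}}
\def\PP{{\mathbb{P}}}
\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\def\F{{\mathcal{F}}}
\def\OO{{\mathcal{O}}}
\newcommand{\mideal}{\mathfrak{m}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\title{Tame and gentle graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

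\begin{document}

\begin{abstract}
Kahle, K\"uhne, M\"uhlherr, Sturmfels and Wiesmann conjectured that the arrangement of a graph is gentle exactly when no induced subgraph contracts to the octahedron. We show that both implications fail, already for graphs with seven vertices. We first extend the study of residue ideals, begun by Abe and Murai, to forms of higher order. This gives an addition theorem for tame arrangements, which applies to every edge of a graph that is not the only chord of a cycle. We then relate gentleness to the cohomology of the clique complex. As a further application, all minors of a planar graph are gentle if and only if neither the octahedron nor the cube is among them.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an arrangement of linear hyperplanes in $V=\C^\ell$, and let $S=\C[x_1,\dots,x_\ell]$. The module $D(\A)$ of logarithmic vector fields and the modules $\Omega^p(\A)$ of logarithmic forms are best understood when they are free. Many theorems need only a weaker condition, which goes back to Orlik and Terao \cite{OTM}: the arrangement is {\bf tame} if $\pd_S\Omega^p(\A)\le p$ for all $p$. Since it involves forms of every order, this condition is hard to verify; see \cite{Ab}.

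The difficulty is already visible for the arrangement
\[
\A_G=\{x_i=x_j\mid ij\in E(G)\}
\]
of a simple graph $G$. By a theorem of Stanley, $\A_G$ is free if and only if $G$ is chordal (see \cite{ER}). Graphs with $\pd_S D(\A_G)\le 1$ were determined in \cite{AKMM}, and Abe and Murai \cite{AM1,AM2} described both $\Omega^1(\A_G)$ and $D(\A_G)$ by Stanley--Reisner theory. These results do not cover the forms of intermediate order.

One use of tameness is in likelihood geometry. Choose a defining form $\alpha_H$ and a variable $s_H$ for each $H\in\A$, and put
\[
\omega_s=\sum_{H\in\A}s_H\frac{d\alpha_H}{\alpha_H}.
\]
The {\bf likelihood ideal} $I(\A)\subset S[s]$ is the prime ideal of all polynomials vanishing at the pairs $(x,s)$ such that $x$ lies on no hyperplane and $\omega_s(x)=0$. It contains the ideal $I_0(\A)$ generated by the polynomials $\langle\theta,\omega_s\rangle$ with $\theta\in D(\A)$. Following Kahle, K\"uhne, M\"uhlherr, Sturmfels and Wiesmann \cite{KKMSW}, one calls $\A$ {\bf gentle} if $I(\A)=I_0(\A)$. Tame arrangements are gentle by a theorem of Cohen, Denham, Falk and Varchenko \cite{CDFV}; see \cite[\S4]{KKMSW}. We call a graph tame or gentle if its arrangement is.

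A computer calculation \cite[Theorem 5.2]{KKMSW} shows that the octahedron $K_{2,2,2}$ is the only graph with at most six vertices that is not gentle. This led to the following conjecture.

\begin{conj}[{\cite[\S5]{KKMSW}}]\label{conj}
A graph is gentle if and only if the octahedron cannot be obtained from any of its induced subgraphs by contracting edges.
\end{conj}

We disprove each of the two implications, and we give a corrected statement for minors of planar graphs. Our results fall into three groups.

\subsection*{Residues of higher order}
For $H\in\A$ and each $p\geq1$ there is an exact sequence
\begin{equation}\label{eq:res}
0\longrightarrow\Omega^p(\A\setminus H)\longrightarrow\Omega^p(\A)\stackrel{\res^p}{\longrightarrow}\Omega^{p-1}(\A^H),
\end{equation}
where $\A^H$ is the restriction to $H$. The image of $\res^1$ is the {\bf residue ideal} of Abe and Murai \cite{AM1}. Their idea is to control this image by localizations and explicit lifts, and then to study $\Omega^1(\A)$ one hyperplane at a time. We apply it to all $p$ at once.

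\begin{theorem}[Theorem \ref{thm:add}]\label{intro:add}
Suppose that $\A\setminus H$ is tame and that the restriction map $D(\A)\to D(\A^H)$ is surjective. Then $\res^p$ is surjective for all $p$. If $\A^H$ is also tame, then $\A$ is tame.
\end{theorem}

The closest earlier result is Abe's addition theorem \cite[Theorem 1.6]{Ab}. It assumes that $\A\setminus H$ is locally free along $H$, which fails for our main example.

By \cite[Theorem 7.1]{AM1}, the residue ideal of a graph along an edge $e$ is the unit ideal exactly when $e$ is not the only chord of a $4$-cycle. For higher orders, longer cycles matter as well. We call an edge {\bf good} if it is not the only chord of any cycle.

\begin{theorem}[Proposition \ref{prop:good} and Corollary \ref{cor:add}]
The restriction map $D(\A_G)\to D(\A_{G/e})$ is surjective if and only if $e$ is good. If $e$ is good and both $G-e$ and $G/e$ are tame, then $G$ is tame.
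\end{theorem}

\subsection*{Counterexamples}
Let $C_7^c$ be the complement of the $7$-cycle. Let $\Gamma$ be the graph obtained from the complete bipartite graph with parts $\{a,c,v\}$ and $\{b,d,u\}$ by adding a vertex $z$ adjacent to $a,b,c,d$.

\begin{theorem}[Theorems \ref{thm:Gamma}, \ref{thm:cube} and \ref{thm:anti}]\label{intro:main}
Both implications in Conjecture \ref{conj} are false.
\begin{itemize}
\item[(1)] The graph $\Gamma$ is tame, hence gentle, and $\Gamma/uv$ is the octahedron.
\item[(2)] The cube and $C_7^c$ are not gentle, and neither has the octahedron as a minor.
\end{itemize}
\end{theorem}

By the calculation quoted above, $\Gamma$ and $C_7^c$ have the least possible number of vertices. Part (1) shows that the conjecture cannot be repaired by excluding further graphs, since gentleness is not preserved by contraction. We also show that no finite list of excluded induced subgraphs characterizes gentleness (Corollary \ref{cor:infinite}).

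For part (2) we study the zeros of $\omega_s$ for generic $s$. For $C_7^c$ we use the generators of $\Omega^1(\A_G)$ found in \cite{AM1} to turn a cohomology class of the clique complex into a linear dependence among these zeros (Proposition \ref{prop:cocycle}). The proofs use no computer calculation.

\subsection*{Minor-closed classes}
Among planar graphs, the cube is the only new obstruction once all minors are taken into account.

\begin{theorem}[Theorem \ref{thm:planar}]
For a planar graph $G$ the following are equivalent.
\begin{itemize}
\item[(1)] Every minor of $G$ is tame.
\item[(2)] Every minor of $G$ is gentle.
\item[(3)] Neither the octahedron nor the cube is a minor of $G$.
\end{itemize}
\end{theorem}

In \S2 we collect the known results that we use. The addition theorem is proved in \S3. In \S4 we apply it to graphs of treewidth at most three and to $\Gamma$. Graphs that are not gentle are treated in \S5, and \S6 lists some questions that remain open.

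\section{Preliminaries}

\subsection{Logarithmic modules}
Write $Q=\prod_{H\in\A}\alpha_H$, let $\mideal$ be the graded maximal ideal of $S$, and let $\theta_E$ be the Euler derivation. The module $D^q(\A)$ consists of all $\theta\in\bigwedge^q\Der(S)$ whose contraction with $d\alpha_H$ is divisible by $\alpha_H$ for every $H\in\A$. Thus $D(\A)=D^1(\A)$. The following facts are standard; see \cite[Chapter 4]{OT} and \cite[\S2]{Ab}.

\begin{itemize}
\item[(F1)] The modules $D^q(\A)\cong\Omega^{\ell-q}(\A)$ are reflexive. By the Auslander--Buchsbaum formula, $\A$ is tame if and only if $\depth D^q(\A)\ge q$ for all $q$. Free arrangements are tame.
\item[(F2)] For a prime $P\subset S$ put $\A_P=\{H\in\A\mid\alpha_H\in P\}$. Then $D^q(\A)_P=D^q(\A_P)_P$. If $\A$ is tame, so is $\A_P$.
\item[(F3)] Let $X$ be a subspace contained in all hyperplanes of $\A$, and let $\A/X$ be the induced arrangement in $V/X$. Then
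\[
\textstyle D^q(\A)\cong\bigoplus_j \big(D^{q-j}(\A/X)\otimes S\big)\otimes_\C\bigwedge^jX,
\]
and $\A$ is tame if and only if $\A/X$ is.
\item[(F4)] For $H\in\A$, reduction modulo $\alpha_H$ gives an exact sequence
\[
0\longrightarrow D^q(\A\setminus H)\stackrel{\alpha_H}{\longrightarrow}D^q(\A)\stackrel{\rho^q}{\longrightarrow}D^q(\A^H).
\]
Under (F1) it becomes \eqref{eq:res} with $p=\ell-q$, and we take this as the definition of $\res^p$.
\item[(F5)] For $L\in\A$, let $D^q_L(\A)\subset D^q(\A)$ be the kernel of contraction with $d\alpha_L$. Then $D^q(\A)=D_L^q(\A)\oplus\theta_E\wedge D_L^{q-1}(\A)$, and the second summand is isomorphic to $D_L^{q-1}(\A)$.
\end{itemize}

\subsection{Graphic arrangements}
Let $G$ be a simple graph with vertex set $[\ell]$. We orient each edge $e=ij$ and put $\alpha_e=x_i-x_j$. Parallel edges are merged after a contraction, so that $\A_{G/e}$ is the restriction of $\A_G$ to $\alpha_e=0$. We write $N(K)$ for the set of vertices outside $K$ that have a neighbor in $K$, and $\Delta(G)$ for the clique complex of $G$.

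For $T\subsetneq[\ell]$ and the vertex set $W$ of a component of $G-T$, put
\[
\theta_{W,T}=\sum_{i\in W}\prod_{t\in T}(x_t-x_i)\,\partial_{x_i}.
\]

\begin{theorem}[{M\"uhlherr \cite{Mu}; see \cite[Corollary 2.10]{AM2}}]\label{thm:D}
The derivations $\theta_{W,T}$ lie in $D(\A_G)$ and generate it.
\end{theorem}

Let $R=\C[x_i-x_j\mid i,j\in[\ell]]$ and $\theta_k=\sum_i(x_i-x_1)^k\partial_{x_i}\in D(\A_G)$. For fixed $T$ we have
\begin{equation}\label{eq:sum}
\sum_W\theta_{W,T}=\sum_{i=1}^\ell\prod_{t\in T}(x_t-x_i)\,\partial_{x_i}\ \in\ R\theta_0+\dots+R\theta_{|T|}.
\end{equation}

For a nonempty clique $F$ put
\[
\gamma_F=\sum_{i\in F}c_{F,i}\,dx_i,\qquad c_{F,i}=\prod_{j\in F\setminus\{i\}}\frac1{x_j-x_i}.
\]
If $|F|\ge2$, then $\sum_ic_{F,i}=0$.

\begin{theorem}[{Abe--Murai \cite[Theorem 7.2]{AM1}}]\label{thm:Omega}
The forms $\gamma_F$ generate $\Omega^1(\A_G)$.
\end{theorem}

\section{Residue maps of higher order}

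In this section we reduce the surjectivity of all residue maps to a condition on vector fields, and then decide that condition for graphs.

\subsection{An addition theorem}
Fix $H\in\A$, and let $C^q(\A)$ be the cokernel of $\rho^q$. Note that $C^0(\A)=0$.

\begin{lemma}\label{lem:local}
If $C^1(\A)=0$ and $P$ is a prime containing $\alpha_H$, then $C^1(\A_P)=0$.
\end{lemma}

\begin{proof}
Let $X$ be the intersection of the hyperplanes in $\A_P$, and let $S'$ be the coordinate ring of $V/X$. By (F3), $C^1(\A_P)=C'\otimes_{S'}S$ with $C'=C^1(\A_P/X)$. By (F2) this module vanishes at $P$. Now $P\cap S'$ is the graded maximal ideal of $S'$, so $C'$ vanishes at that ideal by faithful flatness. Since $C'$ is graded, it is zero.
\end{proof}

The depth argument in the next proof follows the surjectivity theorems used in \cite{Ab}.

\begin{theorem}\label{thm:add}
Suppose that $\A\setminus H$ is tame and $C^1(\A)=0$. Then $C^q(\A)=0$ for all $q$. If $\A^H$ is also tame, then $\A$ is tame.
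\end{theorem}

\begin{proof}
We prove the first assertion by induction on the rank. By (F3) we may assume that $\A$ is essential. The case $\ell=1$ is trivial, so let $\ell\ge2$.

Let $P\ne\mideal$ be a prime containing $\alpha_H$. Then $\A_P$ has smaller rank, and it satisfies the hypotheses by (F2) and Lemma \ref{lem:local}. Hence $C^q(\A)_P=C^q(\A_P)_P=0$. So every $C^q(\A)$ has finite length.

Choose $L\in\A\setminus H$. The decomposition (F5) is compatible with $\rho^q$, so $C^q(\A)\cong C_L^q\oplus C_L^{q-1}$, where
\begin{gather*}
0\longrightarrow D_L^q(\A\setminus H)\longrightarrow D_L^q(\A)\longrightarrow N^q\longrightarrow0,\\
0\longrightarrow N^q\longrightarrow D_{L\cap H}^q(\A^H)\longrightarrow C_L^q\longrightarrow0
\end{gather*}
are exact. We have $C_L^0=C_L^1=0$ by hypothesis, and $C_L^q=0$ for $q\ge\ell$.

Let $2\le q<\ell$. The module $D_L^q(\A\setminus H)$ is isomorphic to a direct summand of $D^{q+1}(\A\setminus H)$, so its depth is at least $q+1\ge3$. The module $D_L^q(\A)$ is reflexive, so its depth is at least $2$. The first sequence therefore gives $H^1_\mideal(N^q)=0$. Since $D^q(\A^H)$ is torsion free over $S/(\alpha_H)$, the second sequence embeds $C_L^q=H^0_\mideal(C_L^q)$ in $H^1_\mideal(N^q)$. Thus $C_L^q=0$, which proves the first assertion.

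Now \eqref{eq:res} is exact on the right for every $p\ge1$. If $\A^H$ is tame, then $\Omega^{p-1}(\A^H)$ has projective dimension at most $p-1$ over $S/(\alpha_H)$, hence at most $p$ over $S$. It follows that $\pd_S\Omega^p(\A)\le p$.
\end{proof}

\subsection{Good edges}

\begin{prop}\label{prop:good}
The map $\rho^1:D(\A_G)\to D(\A_{G/e})$ is surjective if and only if $e$ is good.
\end{prop}

\begin{proof}
Let $e=uv$, and let $w$ be the vertex of $G/e$ obtained from $u$ and $v$. Suppose that $e$ is good. By Theorem \ref{thm:D} it suffices to lift each generator $\theta_{W,T}$ of $D(\A_{G/e})$. If $w\notin T$, then $W$ comes from a component $W'$ of $G-T$, and $\theta_{W',T}$ is a lift.

Let $T=T_0\cup\{w\}$ with $w\notin T_0$. Then $W$ is a component of $G-(T_0\cup\{u,v\})$. If $v$ has no neighbor in $W$, then $W$ is a component of $G-(T_0\cup\{u\})$, and $\theta_{W,T_0\cup\{u\}}$ is a lift. The case where $u$ has no neighbor in $W$ is symmetric.

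At most one component is adjacent to both $u$ and $v$. Indeed, shortest paths from $u$ to $v$ through two such components would form a cycle whose only chord is $e$. So all but at most one of the $\theta_{W,T}$ have been lifted. By \eqref{eq:sum}, their sum is the image of $\sum_i\prod_{t\in T_0\cup\{u\}}(x_t-x_i)\partial_{x_i}\in D(\A_G)$. Hence the remaining one lifts too.

Conversely, let $e$ be the only chord of a cycle. By Lemma \ref{lem:local} and (F3), we may assume that $G$ consists of this cycle and $e$. Then $G$ is $2$-connected. By Theorem \ref{thm:D} and \eqref{eq:sum}, each derivation in $D(\A_G)$ with linear coefficients multiplies all differences $x_i-x_j$ by one and the same scalar. On the other hand, $G/e-w$ has two components. If $W$ is one of them, then $\theta_{W,\{w\}}$ multiplies $x_i-x_w$ by $-1$ for $i\in W$ and by $0$ otherwise. So it does not lift.
\end{proof}

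\begin{cor}\label{cor:add}
If $e$ is good and both $G-e$ and $G/e$ are tame, then $G$ is tame.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:add} and Proposition \ref{prop:good}.
\end{proof}

\begin{lemma}\label{lem:clique}
If $uv$ is an edge and $N(u)\setminus\{v\}$ is a clique, then $uv$ is good.
\end{lemma}

\begin{proof}
If $uv$ is a chord of a cycle, then the two neighbors of $u$ along the cycle span a second chord.
\end{proof}

\section{Tame graphs}

\subsection{Graphs of treewidth at most three}
A {\bf $3$-tree} is a graph with a vertex order $v_1,v_2,\dots$ such that $v_1v_2v_3$ is a triangle and, for $i\ge4$, the earlier neighbors of $v_i$ form a triangle $B(v_i)$. A graph has {\bf treewidth at most three} if it is a subgraph of a $3$-tree. This property passes to minors. Such a graph, if it has at least three vertices, is a spanning subgraph of a $3$-tree, and the order can be chosen to begin with the two ends of any given edge.

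The configurations in the next proof are those of the reduction rules of Arnborg and Proskurowski \cite{AP}.

\begin{lemma}\label{lem:tw}
Let $G$ be a graph of treewidth at most three with at least one edge. If $G$ has no good edge, then the cube is a minor of $G$.
\end{lemma}

\begin{proof}
We may assume that no proper induced subgraph satisfies the hypotheses. Then $G$ has no isolated vertices, and Lemma \ref{lem:clique} gives the first of the following two properties.
\begin{itemize}
\item[(a)] All degrees are at least $3$, and the neighbors of a vertex of degree $3$ are pairwise non-adjacent.
\item[(b)] No two vertices of degree $3$ have the same neighbors.
\end{itemize}
To prove (b), suppose that $w$ and $w'$ are such vertices. Let $e$ be an edge of $G-w'$, and let $C$ be a cycle of $G$ whose only chord is $e$. Suppose that $C$ contains both $w$ and $w'$. Then $w'$ has exactly two neighbors $p,q$ on $C$, hence so does $w$. Thus $C=wpw'q$ and $e=pq$, contradicting (a). So $C$ contains at most one of $w,w'$. After replacing $w'$ by $w$ if necessary, $C$ lies in $G-w'$. Hence $G-w'$ has no good edge, contradicting minimality.

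A {\bf corner} is a family of seven distinct vertices $c,a_1,a_2,a_3,b_1,b_2,b_3$ with $N(c)=\{a_1,a_2,a_3\}$ and $N(a_i)=\{c,b_j,b_k\}$ whenever $\{i,j,k\}=\{1,2,3\}$.

\medskip
\noindent{\it Claim.} Let $K$ be a nonempty set of vertices, and let $P$ be a pair of vertices outside $K$ with $N(K)\subset P$. Suppose that $G[K\cup P]$, with the two vertices of $P$ joined, has treewidth at most three. Then $G$ has a corner with $c,a_1,a_2,a_3\in K$.
\medskip

By (a) we have $|K|\ge2$. Take a $3$-tree on $K\cup P$ containing $G[K\cup P]$, with $P=\{v_1,v_2\}$, and put $B(v_3)=P$. For $i\ge4$, call the last vertex of $B(v_i)$ the parent of $v_i$. If $y$ is the parent of $x$, then $B(x)\subset\{y\}\cup B(y)$. It follows that every later neighbor of a vertex of $K$ is one of its descendants.

Let $c$ be the last vertex that has a child. Its children are childless. By (a), each child has degree $3$ in $G$, and its neighbors are $c$ and a pair in $B(c)$. By (b) these pairs are distinct, and by (a) no vertex in them is adjacent to $c$ in $G$. So if $c$ had at most two children, its degree would be at most $2$. Hence $c$ has three children and no other neighbors. Together with $B(c)$ they form a corner, which proves the claim.

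Taking for $P$ an edge of $G$ and for $K$ all other vertices, we see that corners exist. The components left after deleting a corner will be called its {\bf pieces}. The $b_i$ are pairwise non-adjacent by (a), so each of them has a neighbor in some piece. If a piece is adjacent to all three $b_i$, then contracting it produces a cube. Suppose that this happens for no corner.

Choose a corner and a piece $K$ of it with $|K|$ as small as possible. We may assume that $N(K)\subset P=\{b_1,b_2\}$. The path $b_1a_3b_2$ shows that the graph in the claim is a minor of $G$. So there is a second corner $c',a_i',b_i'$ with $c',a_i'\in K$, and hence $b_i'\in K\cup P$. Let $K_0$ be its piece containing $a_3$.

If $b_i'\in P$, then $b_i'$ is adjacent to $a_3\in K_0$. If $b_i'\in K$, let $K'$ be a piece of the second corner adjacent to $b_i'$. It meets $K\cup P$, and it is not contained in $K$ by the choice of $K$. So $K'$ meets $P$, and therefore $K'=K_0$. Thus $K_0$ is adjacent to all three $b_i'$, a contradiction.
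\end{proof}

\begin{theorem}\label{thm:tw}
A graph of treewidth at most three with no cube minor is tame.
\end{theorem}

\begin{proof}
We use induction on the number of edges. A graph without edges is free. Otherwise there is a good edge $e$ by Lemma \ref{lem:tw}. Both $G-e$ and $G/e$ satisfy the hypotheses, so Corollary \ref{cor:add} applies.
\end{proof}

\subsection{A tame graph that contracts to the octahedron}
Recall that in $\Gamma$ each of $a,c,v$ is adjacent to each of $b,d,u$, and that $z$ is adjacent to $a,b,c,d$.

\begin{theorem}\label{thm:Gamma}
The graph $\Gamma$ is tame, and $\Gamma/uv$ is the octahedron.
\end{theorem}

\begin{proof}
If $w$ is the contracted vertex, then the non-edges of $\Gamma/uv$ are $ac$, $bd$ and $wz$. So $\Gamma/uv$ is the octahedron.

To prove tameness we use a different edge, $e=ua$. A cycle with chord $e$ passes through $a$ and through the other two neighbors $c,v$ of $u$. It also passes through a second neighbor of $v$, which is $b$ or $d$. That vertex is adjacent to $a$, $c$ and $v$, so it is the end of another chord. Hence $e$ is good.

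The graph $\Gamma-e$ lies in the $3$-tree with order $b,c,d,z,v,a,u$ and
\[
B(z)=B(v)=\{b,c,d\},\qquad B(a)=\{b,d,z\},\qquad B(u)=\{b,c,v\}.
\]
It has too few vertices to have a cube minor, so it is tame by Theorem \ref{thm:tw}.

In $\Gamma'=\Gamma/e$, call the contracted vertex $a$. The vertices $a,b,c,d,z$ induce $K_5$ minus the edge $bd$, and $N(v)=\{a,b,d\}$. The edge $vb$ is good by Lemma \ref{lem:clique}. Both $\Gamma'-vb$ and $\Gamma'/vb=K_5$ are chordal, hence tame. By Corollary \ref{cor:add}, first $\Gamma'$ and then $\Gamma$ is tame.
\end{proof}

\section{Graphs that are not gentle}

In this section $G$ is connected, with $\ell\geq3$ vertices and $m$ edges. We put $r=\ell-1$ and $\PP=\Proj R\cong\PP^{r-1}$.

\subsection{Critical points}
Fix $\lambda\in\C^{E(G)}$ such that $\sum_e\lambda_e=0$ and any $m-1$ coordinates are algebraically independent over $\Q$. Then $\omega_\lambda$ is a regular form on the complement of $Q=0$ in $\PP$. Let $Z$ be its zero scheme there. By a theorem of Orlik and Terao \cite{OTC}, $Z$ consists of
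\[
\beta(G)=|\chi_G'(1)|
\]
reduced points, where $\chi_G$ is the chromatic polynomial. Their theorem is stated for generic weights. Our $\lambda$ is generic because the exceptional set is defined over $\Q$.

Let $I_Z\subset R$ be the ideal of $Z$. Let $I_\lambda\subset R$ be the ideal generated by the forms $\langle\theta_{W,T},\omega_\lambda\rangle$, which have degree $|T|-1$.

\begin{lemma}\label{lem:test}
If $G$ is gentle, then $I_\lambda=I_Z$. In particular $\dim_\C(R/I_\lambda)_d\le\beta(G)$ for all $d$.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of $\Q[x_i-x_j][s]$ by the polynomials $\langle\theta_{W,T},\omega_s\rangle$. Taking $T=\{1\}$ in \eqref{eq:sum} shows that $A$ is an algebra over $B=\Q[s]/(\sum_es_e)$. By Theorem \ref{thm:D},
\[
S[s]/I_0(\A_G)=A\otimes_\Q\C[x_1].
\]
If $G$ is gentle, then $A$ is a domain, and $Q$ is a nonzero element of it. The map $B\to\C$ given by $s\mapsto\lambda$ is injective, hence flat. So $Q$ is a non-zerodivisor on $A\otimes_B\C=R/I_\lambda$.

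After inverting $Q$ every derivation is logarithmic, so $I_\lambda R[Q^{-1}]$ is generated by the coefficients of $\omega_\lambda$. It is therefore the ideal of the cone over $Z$, and $I_\lambda=I_\lambda R[Q^{-1}]\cap R=I_Z$.
\end{proof}

Put $f_k=\langle\theta_k,\omega_\lambda\rangle$. Then $f_0=f_1=0$, and
\[
f_2=\sum_i\Big(\sum_{e\ni i}\lambda_e\Big)(x_i-x_1)
\]
is a nonzero linear form whenever $G$ is $2$-connected. By \eqref{eq:sum} we obtain the following bound.

\begin{lemma}\label{lem:count}
Suppose that $G$ is $k$-connected, that exactly $n$ sets $T$ of size $k$ disconnect $G$, and that each of them leaves two components. Then $(I_\lambda)_{k-1}$ lies in an ideal generated by $f_2,\dots,f_k$ and $n$ further forms of degree $k-1$.
\end{lemma}

If the complement of $G$ has no triangle and has $\mu_j$ matchings with $j$ edges, then counting color classes gives $\chi_G(t)=\sum_j\mu_j\,t(t-1)\cdots(t-\ell+j+1)$. For the graphs below this yields
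\begin{equation}\label{eq:beta}
\beta(G)=\Big|\sum_j(-1)^j\mu_j(\ell-j-2)!\Big|.
\end{equation}

\begin{example}\label{ex:oct}
For the octahedron, $\beta=24-3\cdot6+3\cdot2-1=11$. Lemma \ref{lem:count} applies with $k=4$ and $n=3$. Modulo $f_2$ we have four variables, one quadric and four cubics, so $\dim(R/I_\lambda)_3\ge20-4-4=12$. This recovers the result of \cite{KKMSW} that the octahedron is not gentle.
\end{example}

\begin{theorem}\label{thm:cube}
The cube is not gentle, and it has no octahedron minor.
\end{theorem}

\begin{proof}
The cube is the planar dual of the octahedron, and $\beta$ is invariant under duality \cite{Cr}. So $\beta=11$.

The cube is $3$-connected. If three vertices disconnect it, then some component has at most two vertices. An edge has four neighbors, so this component is a single vertex, and the other four vertices form a second component. Hence Lemma \ref{lem:count} applies with $k=3$ and $n=8$. Modulo $f_2$ we have six variables and nine quadrics, so
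\[
\dim(R/I_\lambda)_2\ge21-9=12>11.
\]
By Lemma \ref{lem:test} the cube is not gentle.

The dimension of the cycle space does not increase under taking minors. It is $5$ for the cube and $7$ for the octahedron.
\end{proof}

\subsection{Cocycles of the clique complex}
For $C_7^c$ the two numbers in Lemma \ref{lem:test} turn out to be equal. We therefore need to know that the points of $Z$ are in special position. The proof uses the complex of logarithmic forms with differential $\omega_\lambda\wedge$, as in \cite{OTC,CDFV}.

\begin{prop}\label{prop:cocycle}
If $H^1(\Delta(G);\Q)\ne0$ and $\beta(G)>0$, then
\[
\dim_\C(R/I_Z)_{m-2r+1}\le\beta(G)-1.
\]
\end{prop}

\begin{proof}
Put $n=r-1=\dim\PP$ and $d=m-2r+1$. Since $G$ has an induced cycle of length at least four, $n\ge2$. Let $\Omega$ be the $R$-module of logarithmic $1$-forms of the essentialization of $\A_G$, graded so that $\deg dx_i=1$. Let $\E^p$ be the sheaf of logarithmic $p$-forms on $\PP$. Then $\E^n\cong\OO(m-r)$, and $\E^1$ is the sheaf associated with $\Omega_0=\{\omega\in\Omega\mid\langle\theta_E,\omega\rangle=0\}$.

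\medskip
\noindent{\it Step 1.} Multiplication by $\omega_\lambda$ gives an exact sequence
\begin{equation}\label{eq:koszul}
0\longrightarrow\OO\longrightarrow\E^1\longrightarrow\cdots\longrightarrow\E^n\longrightarrow\E^n|_Z\longrightarrow0.
\end{equation}
Where $Q\ne0$, this is the Koszul complex of a section with finitely many zeros. At a point $y$ with $Q(y)=0$, take affine coordinates centered at $y$, and let $\vartheta$ be their Euler field. It is logarithmic near $y$, and the function $\langle\vartheta,\omega_\lambda\rangle$ takes the value $\sum_{\alpha_e(y)=0}\lambda_e$ at $y$. This is a sum over a nonempty proper set of edges, so it is not zero. Contraction with $\vartheta$ is then a homotopy between a unit and zero, which proves exactness at $y$.

\medskip
\noindent{\it Step 2.} Choose a rational $1$-cocycle $\xi=(\xi_e)$ of $\Delta(G)$ that is not a coboundary. We construct an extension of $\Omega$ from it. Along $\alpha_e=0$, each $\omega\in\Omega$ equals $g_e\,d\alpha_e/\alpha_e$ plus a regular form, where $g_e$ is regular at the generic point of this hyperplane and is unique modulo $\alpha_e$. Define
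\[
\widetilde\Omega=\big\{(\omega,f)\in\Omega\oplus Q^{-1}R(-1)\ \big|\ f-\xi_eg_e/\alpha_e\text{ is regular along $\alpha_e=0$ for all $e$}\big\}.
\]
The projection $\widetilde\Omega\to\Omega$ has kernel $R(-1)$. We show that it is surjective.

By Theorem \ref{thm:Omega}, $\Omega$ is generated by regular forms and the $\gamma_F$ with $|F|\ge2$. Regular forms lift with $f=0$. On a clique $F$ the cocycle is a coboundary, say $\xi_{ij}=\phi_i-\phi_j$. Put $f=\sum_{i\in F}c_{F,i}\phi_i$. Along $x_i=x_j$ with $i,j\in F$, the function $c_{F,i}+c_{F,j}$ and the other coefficients of $\gamma_F$ are regular. So the polar parts of $\gamma_F$ and $f$ are those of $c_{F,i}(dx_i-dx_j)$ and $c_{F,i}\xi_{ij}$. Along all other hyperplanes both are regular. Hence $(\gamma_F,f)\in\widetilde\Omega$.

Taking the preimage of $\Omega_0$ and passing to sheaves, we get an exact sequence
\[
0\longrightarrow\OO(-1)\longrightarrow\widetilde\E\longrightarrow\E^1\longrightarrow0.
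\]
The section $\omega_\lambda$ lifts to the global section $\widetilde\omega=(\omega_\lambda,h)$, where $h=\sum_e\lambda_e\xi_e/\alpha_e$.

\medskip
\noindent{\it Step 3.} We show that $h$ vanishes at no point of $Z$. Let
\[
\textstyle Y=\{\eta\in\C^{E(G)}\mid\sum_e\eta_e\,d\alpha_e=0\}
\]
be the cycle space, which has dimension $m-r$. A vector $x\in\C^r$ with $Q(x)\neq0$ represents a point of $Z$ if and only if $\lambda_e=\alpha_e(x)\eta_e$ for some $\eta\in Y$ and all $e$. In that case $h(x)=\sum_e\xi_e\eta_e$.

Since $\xi$ is not a coboundary, $\sum_e\xi_e\eta_e=0$ defines a hyperplane $Y'$ of $Y$. The map $(x,\eta)\mapsto(\alpha_e(x)\eta_e)_e$ is invariant under $(x,\eta)\mapsto(tx,t^{-1}\eta)$. So the image of $\C^r\times Y'$ has dimension at most $m-2$. Its closure is defined over $\Q$, so it does not contain $\lambda$.

\medskip
\noindent{\it Step 4.} Put $\F=\widetilde\E/\OO\widetilde\omega$. This is an extension of $\E^1/\OO\omega_\lambda$ by $\OO(-1)$. Splicing it with \eqref{eq:koszul} and twisting by $\OO(-n)$ gives an exact sequence
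\begin{multline}\label{eq:yoneda}
0\longrightarrow\OO(-n-1)\longrightarrow\F(-n)\longrightarrow\E^2(-n)\longrightarrow\cdots\\
\cdots\longrightarrow\E^n(-n)=\OO(d)\longrightarrow\OO_Z(d)\longrightarrow0.
\end{multline}
By Serre duality, its class $\epsilon\in\Ext^n(\OO_Z(d),\OO(-n-1))$ is a linear functional on $H^0(\OO_Z(d))$. The pullback of $\epsilon$ along the last map $\OO(d)\to\OO_Z(d)$ is zero. So this functional vanishes on the image of $R_d$.

It remains to show that $\epsilon\ne0$. Let $y\in Z$. Near $y$ the sheaf $\widetilde\E$ is $\E^1\oplus\OO(-1)$, and $\widetilde\omega$ does not vanish at $y$ by Step 3. Hence $\F$ is free near $y$, and the stalk of \eqref{eq:yoneda} at $y$ is a free resolution of the residue field of length $n$. If its class were zero, its first map would split. The residue field of a regular local ring of dimension $n$ would then have projective dimension less than $n$, which is impossible.
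\end{proof}

\begin{theorem}\label{thm:anti}
The graph $C_7^c$ is not gentle, and it has no octahedron minor.
\end{theorem}

\begin{proof}
Here $r=6$ and $m=14$. The numbers of matchings of $C_7$ are $1,7,14,7$, so \eqref{eq:beta} gives
\[
\beta=|120-7\cdot24+14\cdot6-7\cdot2|=22.
\]
The clique complex is connected and has $7$ vertices, $14$ edges, $7$ triangles and no larger faces. Its Euler characteristic is $0$, so $H^1\ne0$. Proposition \ref{prop:cocycle} gives $\dim(R/I_Z)_3\le21$.

A set of at least three vertices induces a disconnected subgraph of $C_7^c$ exactly when it consists of three consecutive vertices of $C_7$, and then there are two components. So Lemma \ref{lem:count} applies with $k=4$ and $n=7$. Modulo $f_2$ we have five variables, one quadric and eight cubics. Hence
\[
\dim(R/I_\lambda)_3\ge35-5-8=22.
\]
Thus $I_\lambda\ne I_Z$, and $C_7^c$ is not gentle by Lemma \ref{lem:test}.

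Finally, $C_7$ minus one or two vertices always contains three consecutive vertices. So after deleting a vertex or contracting an edge of $C_7^c$, some vertex has two non-neighbors. Every minor with six vertices therefore has a vertex of degree at most $3$, and is not the octahedron.
\end{proof}

This completes the proof of Theorem \ref{intro:main}.

\subsection{Subdivisions and planar graphs}

\begin{lemma}\label{lem:subdiv}
If a subdivision of $G$ is gentle, then $G$ is gentle.
\end{lemma}

\begin{proof}
It suffices to treat the graph $G'$ in which one edge $e=uv$ is replaced by $e_1=uw$ and $e_2=wv$. Define ring homomorphisms $\iota$ and $\pi$ between the two polynomial rings by
\[
\iota(s_e)=s_{e_1}+s_{e_2},\qquad \pi(x_w)=x_v,\quad\pi(s_{e_1})=s_e,\quad\pi(s_{e_2})=0,
\]
with all other variables fixed. Then $\pi\iota$ is the identity.

The ideal $I(\A_G)$ consists of the polynomials that vanish under the substitution $s_f=\alpha_f(x)\eta_f$, for all $x$ and all $\eta$ in the cycle space. For a cycle $\eta$ of $G'$ we have $\eta_{e_1}=\eta_{e_2}$, and $\alpha_{e_1}+\alpha_{e_2}=\alpha_e$. So $\iota(I(\A_G))\subset I(\A_{G'})$.

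For $\theta\in D(\A_{G'})$ we have $\pi\langle\theta,\omega_s\rangle=\langle\rho^1(\theta),\omega_s\rangle$, where $\rho^1$ is the restriction to $x_w=x_v$. So $\pi(I_0(\A_{G'}))\subset I_0(\A_G)$. If $G'$ is gentle, these two inclusions give $I(\A_G)\subset I_0(\A_G)$.
\end{proof}

\begin{cor}\label{cor:infinite}
No subdivision of the cube is gentle, and all proper induced subgraphs of such a subdivision are tame. In particular, neither gentle nor tame graphs are characterized by finitely many excluded induced subgraphs.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm:cube} and Lemma \ref{lem:subdiv}. The cube and its subdivisions have treewidth three. The cycle space of a proper induced subgraph has dimension at most $4$, so it has no cube minor, and Theorem \ref{thm:tw} applies.
\end{proof}

\begin{theorem}\label{thm:planar}
For a planar graph $G$ the following are equivalent.
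\begin{itemize}
\item[(1)] Every minor of $G$ is tame.
\item[(2)] Every minor of $G$ is gentle.
\item[(3)] Neither the octahedron nor the cube is a minor of $G$.
\end{itemize}
\end{theorem}

\begin{proof}
Tame graphs are gentle, so (1) implies (2). By Example \ref{ex:oct} and Theorem \ref{thm:cube}, (2) implies (3).

Assume (3). By \cite{APC}, a graph has treewidth at most three if and only if it has none of the following minors: $K_5$, the Wagner graph, the octahedron and the pentagonal prism. The first two are not planar, and the last has a cube minor. So every minor of $G$ satisfies the hypotheses of Theorem \ref{thm:tw}.
\end{proof}

\section{Concluding remarks and questions}

Theorem \ref{intro:main} settles Conjecture \ref{conj}, but we have not classified gentle graphs. We mention three directions.

\subsection*{Tame versus gentle}
Every graph that we proved to be gentle is in fact tame.

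\begin{question}
Is every gentle graph tame?
\end{question}

\subsection*{Graphs without good edges}
The octahedron, the cube and $C_7^c$ have no good edge. The same holds for the M\"obius ladder with ten vertices, which we have not decided.

\begin{question}
Does every gentle graph with at least one edge have a good edge?
\end{question}

\subsection*{Excluded minors}
The graphs all of whose minors are gentle form a minor-closed class. By Theorem \ref{thm:planar}, its planar excluded minors are exactly the octahedron and the cube. By Theorem \ref{thm:anti} there is at least one more.

\begin{problem}
Find the non-planar excluded minors of this class.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ab}
T. Abe, Tame arrangements. arXiv:2504.14902.

\bibitem{AKMM}
T. Abe, L. K\"uhne, P. M\"ucksch and L. M\"uhlherr, Projective dimension of weakly chordal graphic arrangements. \textit{Algebr. Comb.} \textbf{8} (2025), 157--174.

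\bibitem{AM1}
T. Abe and S. Murai, Residue ideals of hyperplane arrangements. arXiv:2606.16091.

\bibitem{AM2}
T. Abe and S. Murai, Vector fields of graphic arrangements and face rings of simplicial posets. arXiv:2608.06767.

\bibitem{AP}
S. Arnborg and A. Proskurowski, Characterization and recognition of partial 3-trees. \textit{SIAM J. Algebraic Discrete Methods} \textbf{7} (1986), 305--314.

\bibitem{APC}
S. Arnborg, A. Proskurowski and D. G. Corneil, Forbidden minors characterization of partial 3-trees. \textit{Discrete Math.} \textbf{80} (1990), 1--19.

\bibitem{CDFV}
D. Cohen, G. Denham, M. Falk and A. Varchenko, Critical points and resonance of hyperplane arrangements. \textit{Canad. J. Math.} \textbf{63} (2011), 1038--1057.

\bibitem{Cr}
H. H. Crapo, A higher invariant for matroids. \textit{J. Combinatorial Theory} \textbf{2} (1967), 406--417.

\bibitem{ER}
P. H. Edelman and V. Reiner, Free hyperplane arrangements between $A_{n-1}$ and $B_n$. \textit{Math. Z.} \textbf{215} (1994), 347--365.

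\bibitem{KKMSW}
T. Kahle, L. K\"uhne, L. M\"uhlherr, B. Sturmfels and M. Wiesmann, Arrangements and likelihood. arXiv:2411.09508.

\bibitem{Mu}
L. M\"uhlherr, Separator-based derivations of graphic arrangements. arXiv:2504.19893.

\bibitem{OT}
P. Orlik and H. Terao, \textit{Arrangements of hyperplanes}. Grundlehren der Mathematischen Wissenschaften \textbf{300}, Springer-Verlag, Berlin, 1992.

\bibitem{OTM}
P. Orlik and H. Terao, Arrangements and Milnor fibers. \textit{Math. Ann.} \textbf{301} (1995), 211--235.

\bibitem{OTC}
P. Orlik and H. Terao, The number of critical points of a product of powers of linear functions. \textit{Invent. Math.} \textbf{120} (1995), 1--14.

\end{thebibliography}
\end{document}
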